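# Loss and recovery of the average topological phase in a disordered Rydberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** An average symmetry-protected topological (SPT) phase relies on a symmetry that holds only for the disorder ensemble. Such a phase, induced by random displacements of the unit cells and protected by average inversion, was recently reported in an array of fourteen Rydberg atoms. Whether it exists in the thermodynamic limit has remained open. Here we answer this question rigorously for the interacting nearest-neighbour chain with strong intercell hopping. For independent displacements the answer is negative. Without van der Waals repulsion, the many-body twist expectation converges to the topological value $-1$. With any sufficiently weak nonzero repulsion it becomes uniformly distributed on the unit circle, and the averaged invariant tends to $1/4$ instead of $1/2$. The proof uses a detuning noise that may vanish as an arbitrarily high power of the system size. We then show how to recover the phase. Discarding configurations that contain a bond near the magic angle leaves the distribution of each displacement unchanged, and turns a trivial regular lattice into a uniformly gapped average SPT phase.

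---

Symmetry distinguishes gapped phases of quantum chains that have no local order parameter [1]. Some of these distinctions survive when disorder breaks the symmetry in every sample but preserves it statistically [2]. The resulting average SPT phases have been classified for interacting ensembles of gapped, short-range entangled states [3]. For free-fermion insulators, average inversion has been shown to protect a half-integer polarization or filling anomaly [4,5].

Disorder can also create topology. Numerical work found that random atomic positions drive a trivial Rydberg chain into a phase protected by exact symmetries [6]. Yue et al. [7] included the van der Waals interaction, which breaks those symmetries. They introduced an invariant based on average inversion, found numerically that it rises from $0$ to $1/2$ with disorder, and observed edge signatures in seven unit cells. A related experiment used an optical lattice [8]. The ensemble of Ref. [7], however, contains arbitrarily long stretches that are almost regular, so a uniform gap cannot be assumed. An index is known to survive gap closing in a disordered chain with an *exact* protecting symmetry [9], and self-averaging has been found to fail for long-range correlated disorder [10]. Recent treatments of average symmetry with rare regions concern internal symmetries [11]. None of these results decides the fate of the invariant of Ref. [7] in a large system.

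Here we determine its limiting distribution in the nearest-neighbour model. We prove that the topological plateau is a finite-size effect when the displacements are independent. We also prove that a short-range constraint on the displacements makes it a true phase.

We consider $N$ cells on a ring with lattice constant $d$. Cell $j$ contains sites $2j-1$ and $2j$, and *link* $j$ joins sites $2j$ and $2j+1$. Let $n_i=b_i^\dagger b_i$ be the hard-core occupation of the Rydberg $s$ state, and let $T_i=b_i^\dagger b_{i+1}+\mathrm{H.c.}$ Cell $j$ is displaced by $\delta_j\in[-W/2,W/2]$, so link $j$ depends on $u_j=\delta_{j+1}-\delta_j$. In units of the intracell hopping,

$$
H=\sum_{j=1}^N\Big[T_{2j-1}+gv_0\,n_{2j-1}n_{2j}+\Lambda J(u_j)T_{2j}+gv(u_j)\,n_{2j}n_{2j+1}\Big]+\sum_{i=1}^{2N}f_in_i .\tag{1}
$$

Here $\Lambda$ sets the intercell hopping, $g\ge0$ sets the van der Waals repulsion, $v_0\ge0$, and the $f_i$ are site detunings. We assume the following.

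**(A)** The functions $J$ and $v>0$ are continuously differentiable on $[-W,W]$. The function $J$ has exactly one zero $u_0$, which is simple. Moreover $|u_0|<W/16$ and $v'(u_0)\neq0$.

In the geometry of Ref. [7], $J\propto(1-3\cos^2\vartheta)/r^3$ and $v\propto r^{-6}$, with the chain at the magic angle to an in-plane field. The link then passes through exactly one other magic direction, which is not perpendicular to the chain. Thus (A) holds whenever the links of the regular lattice lie close to that direction.

Let $Q=\sum_i(n_i-\frac12)$, and let $\Psi$ be any ground state at half filling, $Q=0$. The twist expectation [12] is

$$
z=\langle\Psi|U|\Psi\rangle,\qquad U=\exp\Big[-2\pi i\sum_i\xi_i\big(n_i-\tfrac12\big)\Big],\qquad \xi_{2j-1}=\xi_{2j}=\frac{j+\delta_j/d}{N}.\tag{2}
$$

Inverting a sample conjugates $z$, so the invariant of Ref. [7] is $P_{\rm M}=\frac1{2\pi}\operatorname{Im}\ln(z+\bar z)$ mod 1. It equals $1/2$ if $\operatorname{Re}z<0$ and $0$ if $\operatorname{Re}z>0$. It is therefore two-valued by construction, and the existence of a phase depends on whether $z$ concentrates at $\pm1$.

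**Theorem 1 (independent displacements).** *Assume (A) and fix $a\ge5$. Let the $\delta_j$ be independent and uniform. Let the $f_i$ be independent centred Gaussians of standard deviation $N^{-a}$. There is $\Lambda_*$ such that, for each $\Lambda\ge\Lambda_*$, there is $g_*>0$ with the following properties as $N\to\infty$.*

*(i) If $0\le g\le N^{-5}$, then $z\to-1$ in probability, and $\mathbb E P_{\rm M}\to1/2$.*

*(ii) If $g\in(0,g_*]$ is fixed, then $z$ converges in distribution to the uniform law on the unit circle. In particular $\mathbb Ez\to0$ and $\mathbb EP_{\rm M}\to1/4$.*

The limits $g\to0$ and $N\to\infty$ thus do not commute. A plateau is present for $1\ll N\le g^{-1/5}$, but in a sufficiently large system the invariant is a fair coin.

The mechanism combines two familiar rare-region effects, low-energy defect modes and the compressibility of the Bose glass [13]. Two adjacent magic-angle links leave two atoms unpaired. The repulsion shifts the levels of these atoms by an amount that depends on the neighbouring displacements. Wherever the Fermi level lies, some of these defects are charged, and their random positions randomize the phase of $z$. To prove this, we cut the ring inside long runs of strong links and control the error with a polynomial lower bound on the many-body gap.

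The same mechanism suggests a remedy.

**Theorem 2 (constrained displacements).** *Assume (A) and fix $0<\theta\le1/4$. Condition the independent uniform displacements on*

$$
\operatorname{dist}(u_j-u_0,\,W\mathbb Z)\ge\theta W\quad\text{for all }j.\tag{3}
$$

*This ensemble has average inversion symmetry, and each $\delta_j$ remains uniform. Let $gv_0\le1$, and let the $f_i$ be independent and identically distributed with $|f_i|\le1$. There are constants $C,c_0>0$, depending only on the geometry, such that:*

*(i) If $\Lambda\ge C/\theta$, every sample has a unique ground state, which is half filled and has a gap bounded below independently of $N$. Moreover $z\to-1$ in probability.*

*(ii) The regular lattice, $\delta=f=0$, has $z\to+1$ if $\Lambda|J(0)|+gv(0)\le c_0$.*

For $u_0=0$, large $\Lambda$ and small $g>0$, both theorems apply to the same couplings. The regular lattice is then trivial, independent disorder has no limiting invariant, and constrained disorder induces an average SPT phase. The constraint need only exclude a fraction of order $1/\Lambda$ of the values of each displacement, and it can be imposed when the tweezer positions are drawn.

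These results have definite limits. Theorem 1 covers neither the dipolar tails nor a repulsion comparable to the hopping, both of which are present in the experiment. The detuning noise serves only to exclude near-degeneracies, but we have not proved Theorem 1(ii) at exactly $f=0$. We also give no upper estimate of the size at which the plateau ends. The measurements of Ref. [7] on seven cells are not in question. Our results show that such signatures, together with a two-valued invariant, need not extend to a thermodynamic phase, and they identify an ensemble for which the phase provably exists.

---

# Supplementary information

Section S1 reduces the twist expectation to that of a chain cut into short blocks. Section S2 bounds the gap of the cut chain and locates its Fermi level. Sections S3 and S4 prove Theorems 1 and 2.

Constants $C,c>0$ depend only on the geometry unless a subscript indicates otherwise. "With high probability" means with probability tending to one as $N\to\infty$. We always take $N$ large and $gv_0\le1$. We also assume $|f_i|\le1$, which holds with high probability in Theorem 1.

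## S1. Cutting the ring

### S1.1. Local stability

We use the following result [14,15].

**Local stability theorem.** *There are $c_0,c_1,c_2>0$ with the following property. Let $G=\sum_xh_x+\sum_x\Phi_x$ on a finite chain. Suppose each on-site term $h_x$ has a unique ground state and gap at least $1$, and each $\Phi_x$ has range at most $2$ and norm at most $c_0$. Then $G$ has a unique ground state, with a gap bounded below independently of the length. Let $P$ be any Hermitian operator supported on a set $X$, and let $A$ be supported on a set $Z$. The expectations of $A$ in the ground state of $G$ and in any ground state of $G+P$ differ by at most $e^{c_1|Z|}\|A\|e^{-c_2\operatorname{dist}(X,Z)}$.*

Range $2$ also covers a nearest-neighbour ring, by folding.

Call link $j$ *strong* if $\Lambda|J(u_j)|\ge S$. The constant $S\ge\max(8,5/c_0)$ depends only on the geometry and is fixed in Section S3.3. For an operator $G$ commuting with $Q$, write

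$$\Omega(G;\mu)=\min\operatorname{spec}(G-\mu Q).$$

This function is concave in $\mu$. Its slopes are minus the *optimal charges*, that is, the values of $Q$ that attain the minimum.

Regard each link as one site. A strong link has a unique ground state, with one particle and gap at least $S$. For $|\mu|\le1$, the intracell, detuning and $\mu$ terms have norm at most $5$ per link. After division by $S$, the theorem applies to any run of strong links, even if intracell terms are multiplied by factors in $[0,1]$. The ground-state charge of such a run is zero, by continuity from decoupled links. Its $\Omega$ is therefore independent of $\mu\in[-1,1]$.

A *barrier* of half-length $m$ is a run of $2m$ strong links. *Cutting* it means deleting the intracell terms between its two middle links.

**Lemma 1.** *Let $G$ be the sum of the terms of $H$ inside a barrier and a Hermitian operator $P$ supported on the two end links and the exterior. Let $G'$ be $G$ with the barrier cut. For $|\mu|\le1$,*

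$$|\Omega(G;\mu)-\Omega(G';\mu)-\omega|\le Ce^{-c_2m},$$

*where $\omega$ depends on the barrier but not on $P$ or $\mu$.*

*Proof.* Let $A$ be the deleted term, and set $G_s=G'+sA$. For almost every $s\in[0,1]$, the derivative $\partial_s\Omega(G_s;\mu)$ equals the ground-state expectation of $A$. By local stability, this is within $Ce^{-c_2m}$ of the corresponding expectation for the isolated barrier. To apply the theorem, add auxiliary gapped on-site terms in the exterior and subtract them from $P$. Integrating over $s$ gives the claim, with $\omega$ the energy change of the isolated barrier. That barrier is neutral, so $\omega$ does not depend on $\mu$. ∎

### S1.2. Reduction to independent blocks

Set $\ell=\lceil(a+8)c_2^{-1}\ln N\rceil$. Call a family of barriers of half-length $\ell$ *admissible* if:

- it has at most $3N^{4/5}$ members;
- no two members meet the same cell, and none contains link $N$;
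- cutting all of them leaves blocks of at most $3N^{1/5}$ links.

Let $H^{\rm c}$ be the cut Hamiltonian. For a block $\alpha$, let $Q_\alpha$ be its charge and $y_\alpha$ its undisplaced midpoint in units of $Nd$. Define

$$D_\alpha=\sum_{i\in\alpha}(\xi_i-y_\alpha)\big(n_i-\tfrac12\big),\qquad\|D_\alpha\|\le CN^{-3/5}.$$

In the block containing link $N$, we increase $\xi_i$ by $1$ on the sites following that link.

**Lemma 2.** *Suppose that, for some $|\mu|\le1/2$, the operator $H^{\rm c}-\mu Q$ has a unique ground state, with $Q=0$ and gap at least $\gamma=N^{-a-5}$. Then*

$$
z=-\exp\Big[-2\pi i\sum_\alpha\big(y_\alpha Q_\alpha+\langle D_\alpha\rangle_{\rm c}\big)\Big]+o(1).\tag{S1}
$$

*Charges and expectations on the right refer to that ground state, and the error is uniform in the sample.*

*Proof.* Restore the cuts one at a time. Let $H_k$ be the Hamiltonian after $k$ steps, so that $H_0=H^{\rm c}$ and the last one is $H$. The errors in Lemma 1 add up to at most $\epsilon=CN^{-a-7}$.

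*Step 1: a charge gap for every $H_k$.* Put $\gamma'=\gamma/N$. Since $|Q|\le N$, the function $\Omega(H^{\rm c};\cdot)$ is constant on $[\mu-\gamma',\mu+\gamma']$. By Lemma 1, each $\Omega(H_k;\cdot)$ is constant there up to $\epsilon=o(\gamma')$. It is concave with integer slopes, so its slope vanishes on $[\mu-\gamma'/2,\mu+\gamma'/2]$. Hence, in $H_k-\mu Q$, every sector with $Q\ne0$ lies at least $\gamma'/2$ above the ground state.

*Step 2: comparison of twists.* Define $\tilde U$ by replacing $\xi$ with a constant $\tilde\xi_k$ on the cells that meet barrier $k$, for each $k$. Choosing $\tilde\xi_k$ among the replaced values gives

$$\|\tilde U-U\|\le CN^{4/5}\ell^2/N=o(1).$$

Let $R$ be the real or the imaginary part of $\tilde U$. Let $R_k$ be the same part of $\tilde Ue^{2\pi i\tilde\xi_kQ}$. Then $R_k$ commutes with $Q$, acts trivially on barrier $k$, and equals $R$ at $Q=0$.

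Take $|\lambda|=\gamma'/5$. By Step 1, adding $\lambda R_k$ to $H_{k-1}-\mu Q$ or $H_k-\mu Q$ leaves the ground state at $Q=0$. We apply Lemma 1 at step $k$ with $\lambda R_k$ included in $P$. Writing $E$ for the lowest energy at $Q=0$, we obtain

$$\Big|E(H+\lambda R)-E(H^{\rm c}+\lambda R)-\sum_k\omega_k\Big|\le\epsilon .$$

The same bound holds at $\lambda=0$. The variational principle and the gap of $H^{\rm c}$ now give

$$
\lambda\langle R\rangle_\Psi\ge E(H+\lambda R)-E(H)\ge\lambda\langle R\rangle_{\rm c}-2\lambda^2/\gamma-2\epsilon .
$$

Using both signs of $\lambda$, we find $|\langle R\rangle_\Psi-\langle R\rangle_{\rm c}|\le C/N$. Thus $z=\langle U\rangle_{\rm c}+o(1)$.

*Step 3: evaluation.* Every cut lies inside a cell, so the sites on which we increased $\xi$ by $1$ are odd in number. Their total charge is a half-integer. Consequently

$$U=-\exp\Big[-2\pi i\sum_\alpha(y_\alpha Q_\alpha+D_\alpha)\Big].$$

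The ground state of $H^{\rm c}$ is a product of block states of definite charge. The variance of the sum is therefore at most $\sum_\alpha\|D_\alpha\|^2\le CN^{-2/5}$, which proves (S1). ∎

## S2. Spectrum of the cut chain

### S2.1. A midpoint inequality for energies

We use the discrete Prékopa–Leindler inequality [16]. Suppose nonnegative functions on $\mathbb Z^n$ satisfy

$$p_1(x)p_2(x')\le p_3\big(\lfloor\tfrac{x+x'}2\rfloor\big)\,p_4\big(\lceil\tfrac{x+x'}2\rceil\big)$$

for all $x,x'$, with coordinatewise rounding. Then $\sum p_1\sum p_2\le\sum p_3\sum p_4$. The underlying convexity property of height functions is standard in other settings [17].

Consider an open chain of $L$ sites with

$$G=-\sum_it_iT_i+\sum_iV_in_in_{i+1}+\sum_if_in_i,\qquad t_i,V_i\ge0.$$

Define heights $h_0=0$ and $h_i=n_1+\dots+n_i$, and put $Y=\sum_ih_i$. Let $\mathcal E_m(F)$ be the lowest $m$-particle energy of $G+FY$. For a set $\mathcal S$ of occupation configurations, let $E[\mathcal S]$ be the lowest energy of a wave function supported on $\mathcal S$.

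**Lemma 3.** *Let $\mathcal S,\mathcal S'$ be disjoint nonempty sets of configurations with $k$ and $k'$ particles, where $k+k'=2m$. For $F\ge0$,*

$$E[\mathcal S]+E[\mathcal S']\ge\mathcal E_m(F)+\mathcal E_m(-F)+F.\tag{S2}$$

*Proof.* Let $G_{\rm d}$ be the diagonal part of $G$, set $t_L=0$, and take $\tau=\beta/M$ with $\tau t_i\le1$. Give a path $h=(h^0,\dots,h^M)$ of configurations the weight

$$w(h)=\prod_{s=0}^{M-1}e^{-\tau G_{\rm d}(h^s)}\prod_i(\tau t_i)^{|h_i^{s+1}-h_i^s|},$$

with $0^0=1$. The one-step matrix is $1-\tau G+O(\tau^2)$.

We have $n_i=h_i-h_{i-1}$ and $n_in_{i+1}=(h_{i+1}-h_{i-1}-1)_+$. Hence $-\ln w$, including the constraints $h_i-h_{i-1}\in\{0,1\}$, is a sum of convex functions of differences of two coordinates, with $+\infty$ allowed as a value.

For paths $h,h'$, let $h^-$ and $h^+$ be the floor and ceiling of $(h+h')/2$. A coordinate difference takes two values in $h^-$ and $h^+$. These have the same sum as its values in $h$ and $h'$, and they differ by at most one. Convexity gives

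$$w(h)w(h')\le w(h^-)w(h^+).$$

Now let $h$ stay in $\mathcal S$ and $h'$ in $\mathcal S'$. Both $h^\pm$ have $m$ particles. On each time slice, $h-h'$ starts at zero, changes by at most one per site, and is not identically zero. It therefore equals $\pm1$ somewhere, so $Y(h^+)\ge Y(h^-)+1$ on every slice. It follows that

$$w(h)w(h')\le e^{-\beta F}\,w_F(h^-)\,w_{-F}(h^+),$$

where $w_{\pm F}$ is the weight for $G\pm FY$.

Apply the Prékopa–Leindler inequality and let $M\to\infty$. Each of the four sums becomes the sum of all matrix elements of the corresponding restricted Gibbs operator. By Perron–Frobenius, its exponential rate as $\beta\to\infty$ is minus the lowest energy. This proves (S2). ∎

### S2.2. A polynomial many-body gap

Open the ring at one of the cuts. The gauge transformation $b_i\to\pm b_i$ then puts $H^{\rm c}$ in the form of Lemma 3.

Let $E_q$ be its lowest energy at $Q=q$. Lemma 3 with $F=0$ shows that $E_q$ is convex in $q$. Define

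$$\mu^+=E_1-E_0,\qquad\mu^-=E_0-E_{-1}.$$

A half-filled ground state minimizes $H^{\rm c}-\mu Q$ for every $\mu\in[\mu^-,\mu^+]$.

**Lemma 4.** *Fix the displacements and cuts, and take the Gaussian detunings of Theorem 1. With probability at least $1-CN^{-1/2}$, the operator $H^{\rm c}-\frac12(\mu^++\mu^-)Q$ has a unique ground state, with $Q=0$ and gap at least $N^{-a-4}/4$.*

*Proof.* We average a concave energy over the disorder, in the spirit of Ref. [18]. Write $Y=\sum_ie_in_i$ with $e_i=2N+1-i$, and decompose $f=xe+f_\perp$. The variable $x$ is a Gaussian independent of $f_\perp$, with density at most $CN^{a+3/2}$.

The function $E_0(x)$ is concave, with slopes in $[0,2N^2]$. Hence

$$\Delta(x)=2E_0(x)-E_0(x+F)-E_0(x-F)$$

is nonnegative and satisfies $\int\Delta\,dx\le2N^2F^2$. For $F=N^{-a-4}$, Markov's inequality gives $\Delta\le F/2$ with the stated probability. On that event, (S2) with $m=N$ yields

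$$E[\mathcal S]+E[\mathcal S']\ge2E_0+F/2.\tag{S3}$$

Taking the sectors $Q=\pm1$ gives $\mu^+-\mu^-\ge F/2$. By convexity, all sectors with $Q\neq0$ lie at least $F/4$ above the ground state at the midpoint chemical potential.

It remains to treat the sector $Q=0$. Let $\psi\ge0$ be a ground state there. Let $\psi'\perp\psi$ be a real eigenvector for the second eigenvalue $E'$, counted with multiplicity.

If $\psi'$ takes both signs, choose $\mathcal S$ and $\mathcal S'$ to be its positive and negative sets. The off-diagonal matrix elements are nonpositive, so both parts of $\psi'$ have Rayleigh quotient at most $E'$. If $\psi'$ has one sign, the supports of $\psi$ and $\psi'$ are disjoint, and we choose those. In both cases (S3) gives $E'\ge E_0+F/4$. ∎

### S2.3. Location of the Fermi level

**Lemma 5.** *In the ensemble of Theorem 1, with $\Lambda$ large and $g$ small depending on $\Lambda$, any admissible cuts give $|\mu^\pm|\le1/3$ with high probability.*

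*Proof.* At $g=f=0$, the Jordan–Wigner transformation maps the open cut chain to free fermions. Their one-body matrix $\mathsf h$ has a symmetric spectrum.

Suppose link $j-1$ is strong, $\Lambda|J(u_j)|\le1/8$, and neither cell $j-1$ nor cell $j$ is cut. Put $\phi=|2j\rangle-[\Lambda J(u_{j-1})]^{-1}|2j-2\rangle$. Then

$$\mathsf h\phi=\Lambda J(u_j)|2j+1\rangle-[\Lambda J(u_{j-1})]^{-1}|2j-3\rangle,\qquad\|\mathsf h\phi\|\le\tfrac14\|\phi\|.$$

For $j\in3\mathbb Z$, the conditions on the links are independent and have positive probability. The vectors have disjoint supports, as do their images, and only $o(N)$ of them meet a cut. With high probability, $\mathsf h$ therefore has at least $2q$ eigenvalues in $[-1/4,1/4]$, where $q=\lfloor c_\Lambda N\rfloor$.

Restoring $g$ and $f$ gives $E_{\pm q}-E_0\le q/4+CgN+o(1)$. Convexity implies $\pm\mu^\pm\le(E_{\pm q}-E_0)/q\le1/3$ for small $g$. Together with $\mu^-\le\mu^+$, this proves the claim. ∎

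## S3. Independent displacements

### S3.1. Choice of cuts

Given the displacement at one end, a link fails to be strong with probability at most $p=CS/\Lambda$. Choose $\Lambda_*$ so large that

$$(1-p)^{4\ell}\ge cN^{-1/10}.$$

Divide the cells into $K=2\lfloor N^{4/5}/2\rfloor$ segments. Segment $s=0,\dots,K-1$ starts at cell $\lfloor sN/K\rfloor+1$. Its first $4\ell+7$ cells form *slot* $s$.

In the remainder of each segment, cut the first run of $2\ell$ strong links. Each remainder contains at least $cN^{1/5}/\ell$ disjoint trials, each successful with probability at least $cN^{-1/10}$. With high probability every remainder contains such a run, and these cuts are admissible.

### S3.2. The plateau without repulsion

We prove Theorem 1(i). At $g=f=0$, each block is a bipartite free-fermion chain. Its hopping matrix between sublattices is bidiagonal, with diagonal entries $\Lambda J(u_j)$ and off-diagonal entries $1$. The nonzero entries of the inverse have modulus $\prod_{l=j}^k|\Lambda J(u_l)|^{-1}$.

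Let $\Sigma$ be the sum of these products over all arcs of fewer than $N$ links. The gap of $H^{\rm c}$ is at least $1/\Sigma$. The zero of $J$ is simple, so for large $\Lambda$,

$$\mathbb E\big[|\Lambda J(u_l)|^{-1/2}\,\big|\,\delta_l\big]\le C\Lambda^{-1/2}\le\tfrac12.$$

Thus $\mathbb E\Sigma^{1/2}\le N$, and the gap exceeds $N^{-3}$ with high probability. By particle-hole symmetry, the unique ground state has $Q_\alpha=0$ and $\langle n_i\rangle=1/2$.

For $g\le N^{-5}$, the repulsion and detunings have total norm $O(N^{-4})$ with high probability. They preserve the block charges and half the gap, and change the ground state by $O(1/N)$ in norm. Since $\sum_\alpha\|D_\alpha\|\le CN^{1/5}$, we get $\sum_\alpha\langle D_\alpha\rangle_{\rm c}\to0$. Lemma 2 with $\mu=0$ gives $z\to-1$. ∎

### S3.3. Charged defects

By (A), we can choose $|u_\pm|<W/16$ with $v(u_+)<v(u_0)<v(u_-)$. The five central displacements of a slot form its *core*. Define three reference cores:

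$$
\text{type }\pm:\ (-u_\pm-u_0,\,-u_0,\,0,\,u_0,\,u_0+u_\pm),\qquad
\text{type }0:\ (0,\,W/8,\,0,\,W/8,\,0).
$$

The four links inside a reference core of type $\pm$ have parameters $(u_\pm,u_0,u_0,u_\pm)$.

A slot is *marked* with a given type if:

- its core is within distance $r$ of that reference core in every coordinate;
- the two displacements adjacent to the core lie in $[3W/8,W/2]$;
- the $2\ell$ links further out on each side are strong.

The radius $r\le W/64$ is chosen below and is small enough to keep the types disjoint. For large $\Lambda$, every link of a marked slot is strong, except the two central links of types $\pm$. Different slots are independent, and each has a given type with probability at least $c_rN^{-1/10}$.

We additionally cut both outer runs of every marked slot. This isolates a *marked block* and keeps the family of cuts admissible.

**Lemma 6.** *Put $\mu_0=g[v_0+v(u_0)]/2$. For $0<g\le g_*$ one can choose $r>0$ such that, whenever $\max_i|f_i|\le1/N$, a marked block has the following unique optimal charge:*

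$$
0\ \text{ for type }0,\ |\mu|\le\tfrac13;\qquad
+1\ \text{ for type }+,\ \mu_0\le\mu\le\tfrac13;\qquad
-1\ \text{ for type }-,\ -\tfrac13\le\mu\le\mu_0 .
$$

*Proof.* A block of type $0$ is a run of strong links, so it is neutral. Consider type $\sigma=\pm$.

Replace the four core links by their reference values and drop $f$. Cut the block $M=\lceil g^{-1/4}\rceil$ links beyond the two central links on each side. The outer pieces are neutral. By Lemma 1, the $\Omega$ of the block equals that of the central piece plus a $\mu$-independent constant, up to an error

$$C(\Lambda r+\ell/N+e^{-c_2M}).$$

The two central links have zero hopping. They divide the central piece into a left part of $2M+1$ sites, one cell, and a right part of $2M+1$ sites. Each part conserves its charge. At $g=0$, each odd part has one zero mode, and all other one-body levels have modulus at least $1$.

For $|\mu|\le1/2$ and small $g$, only four sectors compete. They have charges $\nu_L,\nu_R=\pm\frac12$ on the odd parts and a neutral middle cell. At $g=0$, each sector has a unique ground state and gap at least $1$. The repulsion has norm at most $CgM$, so first-order perturbation theory is accurate to $Cg^2M^2\le Cg^{3/2}$.

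Write $\bar n=n-\frac12$ and $nn'=\bar n\bar n'+\frac12(\bar n+\bar n')+\frac14$. Within an odd part, $\langle\bar n\bar n'\rangle$ is independent of $\nu$ by particle-hole symmetry. Across a central link it vanishes, because $\langle\bar n\rangle=0$ in the middle cell. Finally, $\langle\bar n_i\rangle=\nu\phi(i)^2$ in an odd part with normalized zero mode $\phi$. The four energies are therefore

$$\text{const}+\nu_L(\varepsilon_L-\mu)+\nu_R(\varepsilon_R-\mu)+O(g^{3/2}),$$

where each $\varepsilon$ is half the total repulsion on the bonds at a site, averaged with weight $\phi(i)^2$.

Number the strong links of one odd part outward, with parameters $u^{(1)}=u_\sigma,u^{(2)},\dots,u^{(M)}$. The zero mode has amplitude $\phi_0$ on the unpaired site and $\phi_k$ on the outer site of link $k$, where $|\phi_k|=|\phi_{k-1}|/|\Lambda J(u^{(k)})|$. Thus

$$
\varepsilon-\mu_0=\frac g2\Big\{\sum_{k=1}^M\big[v(u^{(k)})-v(u_0)\big]\phi_k^2-v_0\phi_M^2\Big\}.\tag{S4}
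$$

We have $\sum_{k\ge2}\phi_k^2\le2\phi_1^2/S^2$ and $\phi_1^2\ge c\Lambda^{-2}$. Fix $S$ so large that the remaining terms in (S4) total at most half the modulus of the $k=1$ term. With $\kappa=cg\Lambda^{-2}$, both levels then lie below $\mu_0-2\kappa$ for type $+$, and above $\mu_0+2\kappa$ for type $-$.

Choose $g_*$ small, then $r$ small, so that for large $N$ all the errors above total at most $\kappa/10$. For type $+$ we obtain

$$|\Omega(\text{block};\mu)+\mu-\text{const}|\le\kappa/10\qquad\text{on }[\mu_0-2\kappa,\tfrac12].$$

This function $\Omega$ is concave with integer slopes. Comparing with its chords on $[\mu_0-2\kappa,\mu_0]$ and $[\frac13,\frac12]$ shows that both one-sided derivatives equal $-1$ throughout $[\mu_0,\frac13]$. The argument for type $-$ uses the interval $[-\frac12,\mu_0+2\kappa]$ in the same way. ∎

### S3.4. Uniform distribution of the phase

We prove Theorem 1(ii). Let $\mathcal G$ be the event that the cuts are admissible, $\max_i|f_i|\le1/N$, and the conclusions of Lemmas 4 and 5 hold. It has probability $1-o(1)$. On $\mathcal G$, Lemma 2 applies, so $|z|=1-o(1)$. It suffices to show that $\mathbb Ez^k\to0$ for every integer $k\ge1$.

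Within the event that the cuts are admissible and $\max_i|f_i|\le1/N$, define

$$\mathcal A_+=\{\mu_0\le\mu^+\le\tfrac13\},\qquad\mathcal A_-=\{-\tfrac13\le\mu^+<\mu_0\}.$$

These events are disjoint and cover $\mathcal G$. We treat $\mathcal A_+$ first.

Pair slot $s$ with slot $K-1-s$. Call a pair *active* if one slot has type $+$ and the other type $0$. Exchanging the two cores of an active pair preserves the probability measure, the cuts and all other blocks. Let $\mathcal F$ contain all the disorder data except the order of the two cores in each active pair. Given $\mathcal F$, these orders are independent fair coins.

By Lemma 6, each active pair has total charge $1$ for every $\mu\in[\mu_0,\frac13]$, whatever its order. The optimal total charges on this interval are therefore determined by $\mathcal F$. Now $\mu^+\ge\mu_0$ exactly when some optimal charge at $\mu_0$ is at most $0$. Likewise $\mu^+\le\frac13$ exactly when some optimal charge at $\frac13$ is at least $1$. Hence $\mathcal A_+\in\mathcal F$.

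On $\mathcal A_+\cap\mathcal G$, the half-filled ground state minimizes $H^{\rm c}-\mu^+Q$. The active blocks thus carry the charges given by Lemma 6. The remaining blocks occupy their unique ground state at total charge equal to minus the number of active pairs. Their contribution to (S1), including the overall sign, is an $\mathcal F$-measurable phase $\zeta$. We set $\zeta=1$ when that state is not unique.

A marked block in slot $s$ has $y_\alpha=s/K+O(\ell/N)$ and $\|D_\alpha\|\le C\ell^2/N$. Since $K\ell^2/N\to0$, on $\mathcal A_+\cap\mathcal G$ we have

$$z=\zeta\prod_{\text{active pairs}}e^{-2\pi is_+/K}+o(1),$$

where $s_+$ is the slot of type $+$. Averaging over the orders gives

$$
\big|\mathbb E[z^k\mathbf 1_{\mathcal A_+}]\big|\le\mathbb E\prod_{\text{active }(s,\,K-1-s)}\Big|\cos\frac{\pi k(K-1-2s)}K\Big|+o(1).
$$

For fixed $k$ and large $K$, at least $K/10$ pairs have a cosine of modulus at most $1/2$. They are independently active with probability at least $c_rN^{-1/5}$. The expectation on the right is therefore at most

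$$\big(1-\tfrac12c_rN^{-1/5}\big)^{K/10}\le e^{-c_r'N^{3/5}}\longrightarrow0.$$

For $\mathcal A_-$, use types $-$ and $0$ and the interval $[-\frac13,\mu_0]$. Each active pair then has charge $-1$, and the same bound follows.

Thus $\mathbb Ez^k\to0$ for all $k\ge1$, and $z$ converges in distribution to the uniform law on the circle. In particular $\mathbb P(\operatorname{Re}z<0)\to1/2$, so $\mathbb EP_{\rm M}\to1/4$. ∎

## S4. Average SPT phase for constrained displacements

### S4.1. The ensemble

View the displacements as points of $\mathbb R/W\mathbb Z$. Their joint density is proportional to $\prod_j\chi(\delta_{j+1}-\delta_j)$, where $\chi$ is the indicator of (3), normalized to have mean one.

A common shift of all displacements preserves this density, so each $\delta_j$ is uniform. Each inversion $\delta_j\to-\delta_{m-j}$ sends $u_j$ to $u_{m-j-1}$ and also preserves it.

For $\theta\le1/4$, the Fourier coefficients satisfy $|\hat\chi(n)|\le2/(\pi|n|)$ when $n\ne0$. The $m$-fold convolution of $\chi$ is therefore $1+O(e^{-cm})$, uniformly for $m\ge2$. Two arcs separated on both sides by at least $m$ links are consequently independent up to a relative error $O(e^{-cm})$.

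### S4.2. The topological phase

By (A) and (3), $|J(u_j)|\ge c\theta$. For $\Lambda\ge C/\theta$, every link is strong. Section S1.1 then gives a unique, neutral, uniformly gapped ground state. The gap also stays open along the charge-conserving path to decoupled link dimers.

Take $a=5$ in the definition of $\ell$, and cut a barrier at a fixed position in each of the $K$ segments. All blocks are neutral and uniformly gapped, so Lemma 2 gives

$$z=-\exp\Big[-2\pi i\sum_\alpha\langle D_\alpha\rangle_{\rm c}\Big]+o(1).$$

The quantity $\langle D_\alpha\rangle_{\rm c}$ depends only on the displacements and detunings in block $\alpha$. It changes sign under inversion about the midpoint of that block, so its mean is zero. By Section S4.1, nonadjacent blocks have covariance $O(e^{-cN^{1/5}})$. Hence

$$\mathbb E\Big(\sum_\alpha\langle D_\alpha\rangle_{\rm c}\Big)^2\le CN^{4/5}N^{-6/5}\longrightarrow0,$$

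and $z\to-1$ in probability. This proves Theorem 2(i). ∎

### S4.3. The regular lattice

We follow the standard twist argument [12]. Take cells as the sites in the local stability theorem, and multiply the link terms by $s\in[0,1]$. If $\Lambda|J(0)|+gv(0)\le c_0$, the resulting Hamiltonians $H_s$ have unique, neutral, uniformly gapped ground states. Exact inversion symmetry makes $z(s)$ real.

The twist changes each link hopping by a phase $2\pi/N$. Therefore

$$\|U^\dagger H_sU+UH_sU^\dagger-2H_s\|\le C/N.$$

The gap then implies $1-z(s)^2\le C/N$ for all $s$. Since $z(0)=1$ and $z(s)$ is continuous, $z(1)\to+1$. This proves Theorem 2(ii). ∎
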